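\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,slashed}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corl}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dc}{\slashed{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Volume growth and the $L^p$ spectrum of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac operators on complete manifolds for which the Ricci curvature and the Clifford contraction are bounded below. We show that the $L^p$-spectrum lies in a sharp region determined by the $L^2$-spectrum and the exponential rate of volume growth. For uniformly subexponential growth this gives $p$-independence for all $p\in[1,\infty]$, without the two spectral hypotheses in the theorem of Charalambous and Gro{\ss}e. We then prove a converse: on a manifold of bounded sectional curvature, all such Dirac operators have $p$-independent spectrum if and only if the volume grows uniformly subexponentially. Examples show that neither curvature hypothesis can be dropped from the first result, and that the converse fails under a lower Ricci bound alone.
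\end{abstract}
\maketitle

\section{Introduction}

A geometric operator on a noncompact manifold has a spectrum on each of the spaces $L^p$, and these spectra need not agree. Whether they do is a question about the geometry at infinity. It also has a practical side: when they agree, the $L^2$-spectrum can be found with test sections in whichever $L^p$ is most convenient.\medskip

For operators of Laplace type the subject is well developed. Hempel and Voigt \cite{HV} treated Schr\"odinger operators on $\R^n$, and Kordyukov \cite{Kor} elliptic operators on manifolds of bounded geometry. Sturm \cite{Sturm} proved $p$-independence when the Ricci curvature is bounded below and the volume grows uniformly subexponentially. Charalambous \cite{Ch} extended this to differential forms, and there are discrete versions in \cite{BHK,BK}. Under exponential growth Taylor \cite{Tay} confined the $L^p$-spectrum of the Laplacian to a parabolic region. Charalambous and Lu \cite{CL} obtained such a region for forms, with lower bounds on the Ricci and Weitzenb\"ock tensors in place of bounded geometry.\medskip

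For Dirac operators, Ammann and Gro{\ss}e \cite{AG} computed the $L^p$-spectrum on products of hyperbolic spaces with closed manifolds, where it depends on $p$. The closest work to ours is \cite[Thm.~1.1]{CG}. There Charalambous and Gro{\ss}e assume that the Ricci curvature and the Clifford contraction $\mathcal R$ in \eqref{eq:Wei} are bounded below and that the volume grows uniformly subexponentially. They prove that $\sigma(D_p^2)$ is independent of $p$, where $D_p$ denotes the Dirac operator on $L^p$. They reach the same conclusion for $D_p$, $p<\infty$, provided that $\sigma(D_2)$ is symmetric and $\sigma(D_1)\ne\C$, and they expect the last condition to be unnecessary.\medskip

Our first goal is to remove both conditions, as part of an estimate that holds for every rate of growth. Let $V(x,r)$ be the volume of the ball $B(x,r)$, and put
\[
\kappa=\inf\Big\{\gamma\ge0\ :\ \sup_{x\in M,\ r\ge1}e^{-\gamma r}\,\frac{V(x,r)}{V(x,1)}<\infty\Big\}.
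\]
This number is finite if the Ricci curvature is bounded below, and uniformly subexponential volume growth means that $\kappa=0$. For a closed set $E\subset\R$ and $z\in\C\setminus E$ we define
\[
m_E(z)=\inf\{u(z)\ :\ u\text{ is superharmonic on }\C\setminus E\text{ and }u(\zeta)\ge|\Im\zeta|\text{ there}\},
\]
where $u\equiv+\infty$ is allowed. We will see in Lemma~\ref{lem:m} that $m_E(z)\ge\dist(z,E)\ge|\Im z|$.

\begin{thm}\label{thm:main}
Let $D$ be the Dirac operator of a Clifford bundle over a complete Riemannian manifold. Assume that the Ricci curvature and $\mathcal R$ are bounded below, and let $E$ be the essential spectrum of $D_2$. Then for every $p\in[1,\infty]$
\begin{equation}\label{eq:main}
\sigma(D_p)\subset\sigma(D_2)\cup\Big\{z\in\C\setminus\sigma(D_2)\ :\ m_E(z)\le\kappa\,\Big|\frac1p-\frac12\Big|\Big\}.
\end{equation}
In particular $\sigma(D_p)$ lies in the strip $|\Im z|\le\kappa|1/p-1/2|$, and $\sigma(D_p^2)=\{z^2:z\in\sigma(D_p)\}$.

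If $\kappa=0$ or $E=\emptyset$, then $\sigma(D_p)=\sigma(D_2)$ for all $p\in[1,\infty]$, and the algebraic multiplicity of each isolated point of the spectrum is independent of $p$.
\end{thm}

For the classical Dirac operator $\Dc$ we have $\mathcal R=\mathrm{scal}/4$. Thus no condition on the dimension or on the isometries of $M$ is needed in \cite[Cor.~1.2]{CG}.

\begin{corl}
On a complete spin manifold with Ricci curvature bounded below and uniformly subexponential volume growth, $\sigma(\Dc_p)=\sigma(\Dc_2)$ for all $p\in[1,\infty]$.
\end{corl}

On the products in \cite[Thm.~1.1]{AG}, $E$ is the complement of an interval $(-\ell,\ell)$, $\ell\ge0$, and so $m_E(z)=|\Im\sqrt{z^2-\ell^2}|$. Comparison with that theorem shows that \eqref{eq:main} is then an equality for every $p$. For $D=d+d^*$, the strip and the parabola coming from a spectral gap at zero can already be deduced from \cite{CL}.\medskip

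Our second goal is to decide whether the growth condition is necessary. The following result shows that the width of the strip is optimal on every manifold of bounded curvature. Nothing is assumed about the injectivity radius or about derivatives of the curvature.

\begin{thm}\label{thm:conv}
Let $M^n$ be complete with bounded sectional curvature and $\kappa>0$, and let $0<\theta<1$. There is $\lambda_0\ge0$, with $\lambda_0=0$ if $n\ge3$, such that the following holds. For every $\lambda_1>\lambda_0$ the bundle $\Lambda^*T^*M\otimes\C$ has a Clifford connection of bounded curvature whose Dirac operator satisfies
\[
\Big\{z\ :\ \lambda_0\le|\Re z|\le\lambda_1,\ \ |\Im z|\le\theta\kappa\,\Big|\frac1p-\frac12\Big|\Big\}\subset\sigma(D_p)
\]
for all $p\in[1,\infty]\setminus\{2\}$.
\end{thm}

\begin{corl}\label{cor:char}
Let $M$ be complete with bounded sectional curvature and fix $p\in[1,\infty]\setminus\{2\}$. Let $D$ range over the Dirac operators of all Clifford bundles over $M$ with $\mathcal R$ bounded below. Then
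\[
\sup_D\ \sup_{z\in\sigma(D_p)}|\Im z|=\kappa\,\Big|\frac1p-\frac12\Big|,
\]
and the following are equivalent:
\begin{enumerate}[\rm(i)]
\item the volume of $M$ grows uniformly subexponentially;
\item $\sigma(D_p)=\sigma(D_2)$ for every such $D$;
\item $\sigma(D_p^2)=\sigma(D_2^2)$ for every such $D$.
\end{enumerate}
\end{corl}

We know of no earlier converse of this kind. Finally we test the curvature hypotheses of both theorems.

\begin{thm}\label{thm:ex}
\begin{enumerate}[\rm(a)]
\item For $n\ge2$ there is a Clifford bundle over Euclidean $\R^n$ with $\sigma(D_p)=\C$ for all $p\ne2$.
\item For $n\ge3$ there is a complete spin manifold $M^n$ with bounded scalar curvature and $V(x,r)\le Cr\,V(x,1)$ for all $x$ and $r\ge1$, such that $\sigma(\Dc_p)\not\subset\R$ for all $p\neq2$.
\item There is a complete spin manifold $M^5$ with Ricci curvature bounded below and $\kappa>0$ on which every Dirac operator with $\mathcal R$ bounded below has $p$-independent spectrum.
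\end{enumerate}
\end{thm}

By (a) and (b), neither lower bound can be deleted from Theorem~\ref{thm:main}. By (c), the curvature assumption of Corollary~\ref{cor:char} cannot be weakened to a lower Ricci bound. We do not know whether a lower bound on the curvature operator would suffice.\medskip

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:pre}--\ref{sec:Lp}. We conjugate by exponential weights, following Combes and Thomas \cite{CT} and \cite{HV,Sturm}; see also \cite{KV}. To pass from $L^2$ to $L^p$ without loss in the exponent we use a weight adapted to the given section, an idea taken from the extrapolation theory of Rubio de Francia \cite{RdF}. In Section~\ref{sec:conn} we prescribe a spinor and solve for a connection which makes it an eigenspinor. Loss and Yau \cite{LoY} constructed magnetic zero modes on $\R^3$ in this way; we need a nonabelian version for complex eigenvalues, with control of the curvature. Section~\ref{sec:exp} builds the spinors from the volume growth and proves Theorem~\ref{thm:conv}. The examples are in Section~\ref{sec:ex}, and Appendix~\ref{app} contains a local gradient estimate.

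\section{Preliminaries}\label{sec:pre}

\subsection{Clifford bundles}
All manifolds are connected and complete, and we identify vectors with covectors. A Clifford bundle $S$ is a Hermitian bundle of Clifford modules of finite rank, with $X\cdot X\cdot=-|X|^2$ and $X\cdot$ skew-adjoint, together with a \emph{Clifford connection}: a metric connection compatible with the Clifford action and the Levi-Civita connection. Its Dirac operator $D=\sum_ie_i\cdot\nabla_{e_i}$ satisfies \cite[Ch.~3]{Roe}
\begin{equation}\label{eq:Wei}
D^2=\nabla^*\nabla+\mathcal R,\qquad \mathcal R=\sum_{i<j}e_i\cdot e_j\cdot R^S(e_i,e_j).
\end{equation}
In particular $\mathcal R$ is bounded when the curvature $R^S$ is. We write $\Delta\geq0$ for the Hodge Laplacian on functions or forms, and $\dv=-d^*$ on $1$-forms.

\subsection{Spectra}
For $1\le p<\infty$, $D_p$ is the closure in $L^p$ of $D$ on $C_c^\infty(S)$, and $D_\infty$ is the adjoint of $D_1$. For all $p$ we have $\dom D_p=\{u\in L^p:Du\in L^p\}$, with $Du$ taken in the sense of distributions. For $p=\infty$ this is the definition. For $p<\infty$, completeness provides cut-off functions with small gradient, which reduce the claim to compactly supported $u$, and then Friedrichs' mollifier lemma applies. Hence $D_2$ is self-adjoint, $D_p^*=D_{p'}$ for $1\le p<\infty$ and $1/p+1/p'=1$, and
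\begin{equation}\label{eq:dual}
\sigma(D_{p'})=\{\bar z:z\in\sigma(D_p)\}.
\end{equation}
By $D_p^2$ we mean the square of $D_p$. Under the hypotheses of Theorem~\ref{thm:main} and for $p<\infty$, this is the operator defined through the heat semigroup in \cite{CG}; see \cite[Cor.~A.2]{CG}. We put $G(z)=(D_2-z)^{-1}$.

\begin{lem}\label{lem:m}
If $E$ is disjoint from $I=(c-\ell,c+\ell)$, then $m_E(z)\ge|\Im\sqrt{(z-c)^2-\ell^2}|$, with equality if $E=\R\setminus I$. For every $E$ we have $m_E(z)\ge\dist(z,E)$, where $\dist(z,\emptyset)=\infty$.
\end{lem}

\begin{proof}
The claimed lower bound equals $h(z)=\Re\sqrt{\ell^2-(z-c)^2}$, with the principal branch. This function is harmonic on $\Omega=(\C\setminus\R)\cup I$ and vanishes on $\partial\Omega$. Moreover $h(z)-|\Im z|\to0$ at $\partial\Omega$ and at infinity. The minimum principle gives $u\ge h$ for every $u$ in the definition of $m_E$. It also gives $h\ge|\Im z|$, so $h$ is itself admissible when $E=\R\setminus I$. For the last claim take $c=\Re z$ and let $\ell$ increase to $\dist(c,E)$, noting that $h(z)=(\ell^2+|\Im z|^2)^{1/2}$. If $c\in E$, use $m_E(z)\ge|\Im z|$ instead.
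\end{proof}

\section{The heat semigroup and weighted estimates}\label{sec:heat}

In this section and the next, $\Ric\ge-K$ and $\mathcal R\ge-K$ for some $K\geq0$. By Bishop--Gromov comparison there is $b_0=b_0(n,K)$ with $V(y,Lr)\le Ce^{b_0L}V(y,r)$ for $0<r\le1\le L$. Summing over annuli, we see that
\begin{equation}\label{eq:int}
\int_Me^{-b\,d(x,y)/r}\,dx\le C_0\,V(y,r)\qquad\text{for all }y\in M
\end{equation}
holds in two cases: for $b=b_0+1$, with $C_0$ independent of $r\in(0,1]$; and for $r=1$ and any $b>\kappa$.

We use the following standard estimates \cite{LY,SC}, whose constants depend only on $n$ and $K$ unless indicated. The heat kernel $h_t$ on functions satisfies
\begin{gather}
h_t(x,y)=h_t(y,x)\le C\,V(y,\sqrt t)^{-1}\exp\Big(-\frac{d(x,y)^2}{Ct}+Ct\Big),\label{eq:gauss}\\
h_t(x,y)\ge c_t\,V(x,1)^{-1}\qquad\text{if }d(x,y)\le1,\label{eq:lower}
\end{gather}
where $c_t>0$ also depends on $t$. Positive solutions of the heat equation on $M\times(0,\infty)$ satisfy
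\begin{equation}\label{eq:harnack}
u(x,t)\le u(y,t')\Big(\frac{t'}{t}\Big)^{n}\exp\Big(\frac{d(x,y)^2}{2(t'-t)}+C(t'-t)\Big),\qquad 0<t<t'.
\end{equation}
We also use the domination of semigroups (\cite{HSU}, \cite[Prop.~3.2]{CG})
\begin{equation}\label{eq:dom}
|e^{-tD^2}f|\le e^{Kt}e^{-t\Delta}|f|.
\end{equation}
The same inequality holds for the heat semigroup on $1$-forms, since $\Ric\ge-K$.

Let $\Psi_a$ be the set of bounded real functions on $M$ with Lipschitz constant at most $a$. The next lemma turns weighted $L^2$ bounds into $L^p$ bounds.

\begin{lem}\label{lem:extra}
Let $1\le p<2$ and $s=1/p-1/2$, and suppose that \eqref{eq:int} holds for some $b>0$ and $r\in(0,1]$. Let $T$ be an operator on $L^2(S)$ with $\|e^\phi Te^{-\phi}\|_{2\to2}\le N$ for all $\phi\in\Psi_{bs/r}$. Then
\[
\|Te^{-r^2D^2}f\|_p\le CN\|f\|_p\qquad\text{for all }f\in C_c^\infty(S),
\]
where $C$ depends only on $n,K,b$ and $C_0$.
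\end{lem}

\begin{proof}
For $f\ne0$ put $g=e^{-r^2D^2}f$ and
\[
W(x)=\int_MV(y,r)^{-1}e^{-b\,d(x,y)/r}|f(y)|^p\,dy .
\]
Then $W$ is positive and bounded, $\log W$ has Lipschitz constant at most $b/r$, and $\int W\le C_0\|f\|_p^p$. By \eqref{eq:dom}, Jensen's inequality and \eqref{eq:gauss},
\[
|g|^p\le e^{pK}e^{-r^2\Delta}|f|^p\le CW.
\]
The functions $\phi_k=\min(k,-s\log W)$ belong to $\Psi_{bs/r}$. Letting $k\to\infty$ and using $2/p-2s=1$, we obtain
\[
\|W^{-s}Tg\|_2\le N\|W^{-s}g\|_2\le CN\Big(\int W\Big)^{1/2}.
\]
Since $1/p=1/2+s$, H\"older's inequality gives
\[
\|Tg\|_p\le\|W^{-s}Tg\|_2\,\|W^s\|_{1/s}\le CN\Big(\int W\Big)^{1/p}\le CN\|f\|_p.\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$L^p$}{Lp} spectrum of \texorpdfstring{$D_p$}{D}}\label{sec:Lp}

We measure the exponential decay of the $L^2$-resolvent. For $z\notin\sigma(D_2)$ and $a\ge0$ let
\[
N(z,a)=\sup_{\phi\in\Psi_a}\|e^\phi G(z)e^{-\phi}\|_{2\to2},\qquad \omega(z)=\sup\{a:N(z,a)<\infty\}.
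\]
Multiplication by $e^\phi$ preserves $\dom D_2$, and $e^\phi G(z)e^{-\phi}=(D_2-d\phi\cdot{}-z)^{-1}$. Let $\delta>0$. If $\phi\in\Psi_{a+\delta}$, then $\tilde\phi=\frac a{a+\delta}\phi$ lies in $\Psi_a$ and $|d\phi-d\tilde\phi|\le\delta$. A Neumann series therefore gives
\begin{equation}\label{eq:neu}
N(z',a+\delta)\le\big(N(z,a)^{-1}-|z-z'|-\delta\big)^{-1}
\end{equation}
whenever the bracket is positive. In particular,
\begin{equation}\label{eq:CT}
N(z,a)\le(|\Im z|-a)^{-1}\qquad\text{for }a<|\Im z|.
\end{equation}

\begin{lem}\label{lem:omega}
We have $\omega\ge m_E$ on $\C\setminus\sigma(D_2)$.
\end{lem}

\begin{proof}
By \eqref{eq:neu}, $\omega$ is positive and lower semicontinuous, and $N$ is bounded on compact subsets of $\{(z,a):0\le a<\omega(z)\}$. By \eqref{eq:CT}, $\omega(z)\ge|\Im z|$.

Let $U\subset\C\setminus\sigma(D_2)$ be a closed disc with centre $z_0$. Let $P$ be a complex polynomial such that $h=\Re P$ satisfies $0<h<\omega$ on $\partial U$. For $\phi\in\Psi_1$ the operator-valued function
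\[
z\mapsto e^{P(z)\phi}G(z)e^{-P(z)\phi}
\]
is holomorphic near $U$. Its norm is that of $e^{h(z)\phi}G(z)e^{-h(z)\phi}$, because $e^{\i\phi\Im P(z)}$ is unitary. By the maximum principle,
\[
N(z_0,h(z_0))\le\sup_{z\in\partial U}N(z,h(z))<\infty.
\]
Thus $\omega(z_0)\ge h(z_0)$, and $h(z_0)$ is the mean of $h$ over $\partial U$. On $\partial U$ the function $\omega$ is an increasing limit of positive continuous functions, and each of these is a uniform limit of real parts of polynomials. Hence $\omega(z_0)$ is at least the mean of $\omega$ over $\partial U$, and $\omega$ is superharmonic.

The points of $\sigma(D_2)\setminus E$ are real and isolated, and isolated singularities of nonnegative superharmonic functions are removable \cite[Thm.~3.6.1]{Ran}. So $\omega$ extends to one of the functions in the definition of $m_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:dual} and the symmetry $m_E(\bar z)=m_E(z)$ we may assume that $1\le p<2$. Put $s=1/p-1/2$, and let $z\notin\sigma(D_2)$ satisfy $m_E(z)>\kappa s$. By the spectral theorem,
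\begin{equation}\label{eq:split}
G(z)=e^{z^2}G(z)e^{-D^2}+\int_0^1e^{tz^2}(D+z)e^{-tD^2}\,dt .
\end{equation}
Lemma~\ref{lem:omega} provides $b>\kappa$ with $N(z,bs)<\infty$. Lemma~\ref{lem:extra} with $r=1$ and $T=G(z)$ shows that the first term in \eqref{eq:split} is bounded in the $L^p$-norm.

For the second term let $b=b_0+1$ and $t=2r^2$, and write $(D+z)e^{-tD^2}=T_re^{-r^2D^2}$ with
\[
T_r=(D+z)e^{-r^2D^2}=-\frac1{2\pi\i}\int_\Gamma(\zeta+z)e^{-r^2\zeta^2}G(\zeta)\,d\zeta .
\]
Here $\Gamma$ is the oriented boundary of the strip $|\Im\zeta|\le(b+1)/r$. On $\Gamma$ we have $N(\zeta,b/r)\le r$ by \eqref{eq:CT}, and $\int_\Gamma|\zeta+z|\,|e^{-r^2\zeta^2}|\,|d\zeta|\le C_zr^{-2}$. Hence $\|e^\phi T_re^{-\phi}\|_{2\to2}\le C_z/r$ for $\phi\in\Psi_{b/r}$. Lemma~\ref{lem:extra} now gives
\[
\|(D+z)e^{-tD^2}f\|_p\le C_z\,t^{-1/2}\|f\|_p,\qquad 0<t\le1,
\]
and the right side is integrable in $t$.

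Therefore $G(z)|_{C_c^\infty}$ extends to a bounded operator $G_p(z)$ on $L^p$. For $f\in C_c^\infty(S)$ the section $G(z)f$ lies in $L^p$ and solves $(D-z)u=f$, so it belongs to $\dom D_p$. As $D_p$ is closed, $(D_p-z)G_p(z)=1$. The identity $G_p(z)(D_p-z)=1$ holds on the core $C_c^\infty(S)$, hence on $\dom D_p$. This proves \eqref{eq:main}. It also shows that $(D_p-z)^{-1}$ agrees with $G(z)$ on $L^p\cap L^2$, and by duality the same is true for $p'$. Since $\sigma(D_p)\neq\C$, the formula for $\sigma(D_p^2)$ is the spectral mapping theorem for polynomials in a closed operator \cite[Thm.~VII.9.10]{DS}.

Now let $\kappa=0$ or $E=\emptyset$. By \eqref{eq:main} and Lemma~\ref{lem:m}, $\sigma(D_p)\subset\sigma(D_2)$. Suppose that $\lambda\in\R\setminus\sigma(D_p)$. Then also $\lambda\notin\sigma(D_{p'})$, so $G(\lambda+\i\eps)$ is bounded in the $L^p$- and $L^{p'}$-norms uniformly as $\eps\downarrow0$. By the Riesz--Thorin theorem it is uniformly bounded on $L^2$, and hence $\lambda\notin\sigma(D_2)$. Finally, the Riesz projections of $D_p$ and $D_2$ at an isolated point of the spectrum agree on the dense subspace $C_c^\infty(S)$, so they have the same rank. The projection for $D_{p'}$ is the adjoint of the one for $D_p$.
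\end{proof}

\section{Dirac operators with a prescribed eigenspinor}\label{sec:conn}

Let $n\geq2$. We identify $\Lambda^*T^*M\otimes\C$ with the bundle $\Cl(M)$ of complex Clifford algebras, so that $X\alpha=X\wedge\alpha-\iota_X\alpha$. With left multiplication and the Levi-Civita connection this is a Clifford bundle with Dirac operator $D^0=d+d^*$ \cite[\S II.5]{LM}.

Each fibre is a $C^*$-algebra for the conjugate-linear involution with $X^*=-X$ on real vectors. Real forms of degree $1$ or $2$ are skew-adjoint, and real forms of degree $0$ or $3$ are self-adjoint. The scalar part of an element defines a trace, and $|\alpha|^2$ is the scalar part of $\alpha^*\alpha$.

If $A$ is a $1$-form with values in the skew-adjoint elements of $\Cl(M)$, then
\[
\nabla^A_X\varphi=\nabla_X\varphi+\varphi\,A(X)
\]
is again a Clifford connection, because right and left multiplication commute. Its Dirac operator and curvature are
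\begin{align}
D^A\varphi&=D^0\varphi+\sum_ie_i\,\varphi\,A(e_i),\notag\\
R^A(X,Y)\varphi&=R(X,Y)\varphi+\varphi\big(d^\nabla A(X,Y)-[A(X),A(Y)]\big).\label{eq:curv}
\end{align}

A solution of $D\psi=z\psi$ has a density $\rho=|\psi|^2$ and a current $J$ which satisfy the conservation law $\dv J=2(\Im z)\rho$. For $n\ge3$, the next proposition shows that every pair with $|J|<\rho$ obeying this law comes from some $D^A$.

\begin{prop}\label{prop:conn}
Let $z=\lambda+\i\eta$ and $\delta>0$. On an open subset of $M$ let $\rho>0$ be a function, $J$ a real $1$-form and $\beta$ a real $2$-form, all smooth, such that $|J|+|\beta|\le(1-\delta)\rho$ and
\[
\beta=0\ \text{ if }n\ge3,\qquad 2\lambda\beta=-dJ\ \text{ if }n=2.
\]
Then on this set there are a smooth skew-adjoint $A$ and a smooth section $\psi$ with
\begin{equation}\label{eq:err}
|\psi|^2=\rho,\qquad |(D^A-z)\psi|\le(\delta\rho)^{-1/2}\,\big|\eta\rho-\tfrac12\dv J\big|.
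\end{equation}
If moreover $|z|+|R|\le C_*$ and
\[
|d\rho|+|\nabla d\rho|+|\nabla J|+|\nabla dJ|+|\nabla\beta|+|\nabla d^*\beta|\le C_*\rho,
\]
then $|A|+|d^\nabla A|\le C(n,\delta,C_*)$.
\end{prop}

\begin{proof}
The section $H=\rho-\i J+\i\beta$ is self-adjoint, and $\delta\rho\le H\le2\rho$. Let $\psi=H^{1/2}$ be its positive square root. Then $\psi$ is smooth and $|\psi|^2=\rho$. Since $d\beta=0$ in both cases,
\[
zH-\tfrac12D^0H=\Phi+\i\big(\eta\rho-\tfrac12\dv J\big),
\]
where
\[
\Phi=\lambda\rho-\big(\i zJ+\tfrac12d\rho+\tfrac\i2d^*\beta\big)+\big(\i z\beta+\tfrac\i2dJ\big).
\]
Write $\Phi=c+\xi+\i\xi'+\alpha+\i\alpha'$ with a real function $c$, real $1$-forms $\xi,\xi'$ and real $2$-forms $\alpha,\alpha'$. If $n=2$, then $\alpha'=\lambda\beta+\frac12dJ=0$. Define
\[
B_X\Phi=-\frac cnX-\frac{X\wedge\xi}{n-1}+\i\langle\xi',X\rangle+\frac12\iota_X\alpha-\i\,\frac{X\wedge\alpha'}{n-2},
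\]
omitting the last term if $n=2$. Each term is skew-adjoint. For a $k$-form $\gamma$ we have $\sum_ie_i(e_i\wedge\gamma)=-(n-k)\gamma$ and $\sum_ie_i\,\iota_{e_i}\gamma=k\gamma$. Hence $\sum_ie_iB_{e_i}\Phi=\Phi$. Now set
\[
Q(X)=B_X\Phi-\tfrac12[\nabla_X\psi,\psi],\qquad A(X)=\psi^{-1}Q(X)\psi^{-1}.
\]
Both are skew-adjoint, because $\psi$ and $\nabla_X\psi$ are self-adjoint. Since $(\nabla_X\psi)\psi-\frac12[\nabla_X\psi,\psi]=\frac12\nabla_XH$, we get
\[
(D^A\psi)\psi=\sum_ie_i\big((\nabla_{e_i}\psi)\psi+Q(e_i)\big)=\tfrac12D^0H+\Phi .
\]
Therefore $(D^A-z)\psi=-\i(\eta\rho-\frac12\dv J)\psi^{-1}$, which gives \eqref{eq:err}.

Under the additional hypotheses, $|\nabla H|+|\Phi|+|\nabla\Phi|\le C\rho$. Taking the inner product of $\psi\nabla_X\psi+(\nabla_X\psi)\psi=\nabla_XH$ with $\nabla_X\psi$ gives $2(\delta\rho)^{1/2}|\nabla_X\psi|\le|\nabla_XH|$. Thus $|\nabla\psi|\le C\rho^{1/2}$ and $|\psi^{-1}|+|\nabla(\psi^{-1})|\le C\rho^{-1/2}$. The real-linear map $B$ is parallel, so
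\[
d^\nabla Q(X,Y)=B_Y\nabla_X\Phi-B_X\nabla_Y\Phi-\tfrac12[R(X,Y)\psi,\psi]+[\nabla_X\psi,\nabla_Y\psi].
\]
Hence $|Q|+|d^\nabla Q|\le C\rho$, and the bound for $A$ follows from the product rule.
\end{proof}

\section{Manifolds with exponential volume growth}\label{sec:exp}

Throughout this section $|\sec|\le K$, $\Ric\ge-K$ and $\kappa>0$. In particular $M$ is noncompact and $n\ge2$. We first show that the growth rate can be detected outside every compact set.

\begin{lem}\label{lem:far}
Let $0<\gamma<\kappa$. There are arbitrarily large $r$ for which the set
\[
X_r=\{x\in M:V(x,r)\ge e^{\gamma r}V(x,1)\}
\]
is unbounded.
\end{lem}

\begin{proof}
Suppose that $\Omega=X_{r+2}$ is bounded, where $r\geq1$. Define $k(x,y)=w(x)/V(x,1)$ if $d(x,y)<r+2$, and $k(x,y)=0$ otherwise. Here $w=1$ outside $\Omega$, and on $\Omega$ it is a constant $w_0\in(0,1]$ so small that $\int k(x,y)\,dy\le e^{\gamma(r+2)}$ for all $x$. The $m$-fold iterated kernel then satisfies $\int k_m(x,y)\,dy\le e^{\gamma(r+2)m}$.

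Let $(m-1)r\le d(x,y)<mr$. For $0\le j<m$ let $y_j$ be the point at distance $jr$ from $x$ on a minimal geodesic to $y$. At most $N$ of the balls $B(y_j,1)$ meet $\Omega$, where $N$ depends only on $\Omega$ and $r$. Also
\[
\int_{B(y_j,1)}\frac{d\xi}{V(\xi,1)}\ge\frac{V(y_j,1)}{V(y_j,2)}\ge c
\]
with $c=c(n,K)\in(0,1]$. Restricting the $j$-th intermediate variable in $k_m$ to $B(y_j,1)$, we find $k_m(x,y)\ge w_0^Nc^m/V(x,1)$. Consequently
\[
V(x,mr)-V(x,(m-1)r)\le w_0^{-N}\big(c^{-1}e^{\gamma(r+2)}\big)^mV(x,1)
\]
for all $x$ and $m$. Summing over $m$ gives $\kappa\le(\gamma(r+2)-\log c)/r$, which is false for large $r$.
\end{proof}

We will smooth measures with the heat flow. Let $\mu$ be a compactly supported finite measure with values in real $j$-forms, $j\in\{0,1\}$. Let $\mathcal L$ be a product of $k\in\{0,1,2\}$ factors, each equal to $d$ or $d^*$. There are $\tau_0\in(0,1]$ and $C$, depending only on $n$ and $K$, such that
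\begin{equation}\label{eq:der}
|\nabla\mathcal Le^{-t\Delta}\mu|\le C\tau^{-(k+1)/2}e^{jKt}\,e^{-(t+\tau)\Delta}|\mu|\qquad\text{for }0<\tau\le\tau_0,\ t\ge\tau.
\end{equation}
To see this, note that $d$ and $d^*$ preserve solutions of the heat equation. Apply Lemma~\ref{lem:grad} $k+1$ times with radius $\sqrt\tau/3$. This bounds the left side at $y$ by $C\tau^{-(k+1)/2}$ times the supremum of $|e^{-t'\Delta}\mu|$ over $B(y,\sqrt\tau)$ and $t-\tau/3\le t'\le t$. Then use domination and \eqref{eq:harnack}.

The next proposition provides the density and the current. Mass is sent from a point $x$ along geodesics and grows at the rate $2\eta$. It is absorbed by a sink $\nu$ spread over the whole of $B(x,r)$.

\begin{prop}\label{prop:flow}
Let $0<\eps<1/3$ and $v=1-3\eps$. There is $C_1=C_1(M,\eps)$ with the following property. For $x\in M$, $r\ge1$ and $0<\eta\le\kappa/2$ there are smooth functions $\rho>0$ and $\nu\ge0$ and a smooth real $1$-form $J$ on $M$ such that
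\begin{enumerate}[\rm(a)]
\item $\dv J=2\eta\rho-(1+2\eta)\nu$, $\ |J|\le(1-\eps)\rho$ and $\nu\le2\rho$;
\item $|d\rho|+|\nabla d\rho|+|\nabla J|+|\nabla dJ|+|\nabla d^*dJ|\le C_1\rho$;
\item $\rho\ge C_1^{-1}V(x,1)^{-1}$ on $B(x,1)$, and $\|\nu\|_q\le e^{2\eta r/v}V(x,r)^{1/q-1}$ for $1\le q\le\infty$;
\item $\rho\le C_2V(x,1)^{-1}e^{-(\kappa+1)d(x,\cdot)}$, where $C_2$ may depend on $r$ and $\eta$ but not on $x$.
\end{enumerate}
\end{prop}

\begin{proof}
For $y\in B=B(x,r)$ outside the cut locus of $x$, let $c_y\colon[0,T_y]\to M$ be the minimal geodesic from $x$ to $y$ with speed $v$. Thus $T_y\le r/v$. Define a measure $\pi$ and a vector measure $J_0$ by their action on functions $f$ and $1$-forms $\alpha$:
\begin{align*}
\pi(f)&=\frac1{V(x,r)}\int_B\int_0^{T_y}e^{2\eta t}f(c_y(t))\,dt\,dy,\\
J_0(\alpha)&=\frac1{V(x,r)}\int_B\int_0^{T_y}e^{2\eta t}\alpha(\dot c_y(t))\,dt\,dy.
\end{align*}
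Let $\nu_0$ be the measure on $B$ with density $e^{2\eta T_y}/V(x,r)$, and put $\rho_0=\pi+\nu_0+\delta_x/(2\eta)$. Integration by parts in $t$ gives $J_0(df)=\nu_0(f)-f(x)-2\eta\pi(f)$. Hence
\[
\dv J_0=2\eta\rho_0-(1+2\eta)\nu_0,\qquad |J_0|\le v\rho_0 .
\]

Let $\tau\le\tau_0$ be small; it will depend only on $M$ and $\eps$. Put $u_t=e^{-t\Delta}\rho_0$ and
\[
\rho_1=u_\tau,\qquad J_1=e^{-\tau\Delta}J_0,\qquad \nu=e^{-\tau\Delta}\nu_0 .
\]
The heat semigroup commutes with $d^*$, so $\dv J_1=2\eta\rho_1-(1+2\eta)\nu$. By domination, $|J_1|\le ve^{K\tau}\rho_1$.

The Gaussian tails of $\rho_1$ are too thin for (b), so we mix in a function with exponential tails:
\[
\rho_2=(1+\tau\Delta)^{-1}\rho_1=\int_0^\infty e^{-t}u_{(1+t)\tau}\,dt .
\]
We have $\dv(\tau\,d\rho_2)=\rho_2-\rho_1$. Since $\int_0^\infty e^{-t}u_{(2+t)\tau}\,dt\le e\rho_2$, estimate \eqref{eq:der} gives
\begin{equation}\label{eq:rho2}
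|d\rho_2|\le C\tau^{-1/2}\rho_2,\qquad|\nabla d\rho_2|\le C\tau^{-1}\rho_2,
\end{equation}
with $C=C(n,K)$. By \eqref{eq:harnack}, $u_{2\tau}\le Cu_t$ for $3\tau\le t\le4\tau$, and so $u_{2\tau}\le C\rho_2$. We define
\[
\rho=(1-\eps)\rho_1+\eps\rho_2,\qquad J=J_1+2\eta\eps\tau\,d\rho_2 .
\]

The identity in (a) is immediate, and $\nu\le\rho_1\le2\rho$. Moreover
\[
|J|\le ve^{K\tau}\rho_1+C\kappa\eps\tau^{1/2}\rho_2\le(1-\eps)\rho
\]
for small $\tau$, because $v<(1-\eps)^2$.

For (b), note that $dJ=dJ_1$. By \eqref{eq:der}, the derivatives of $\rho_1$ and $J_1$ which occur are bounded by $C_\tau u_{2\tau}\le C_\tau\rho_2\le C_\tau\rho/\eps$. Those of $\rho_2$ are covered by \eqref{eq:rho2}.

The first part of (c) follows from $\rho\ge h_\tau(x,\cdot)/(2\kappa)$ and \eqref{eq:lower}. The second holds because $e^{-\tau\Delta}$ is a contraction on $L^q$.

For (d), observe that $\rho_0$ is supported in $\overline B$ and that its mass is bounded in terms of $r,\eta$ and $\eps$. For $w\in\overline B$ and $t\ge\tau$, \eqref{eq:gauss} and volume comparison give
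\[
h_t(w,y)\le C_{r,\tau}\,V(x,1)^{-1}e^{-(\kappa+1)d(x,y)}e^{C't},
\]
where $C'$ depends only on $n,K$ and $\kappa$. Requiring $C'\tau\le1/2$, we obtain (d) for both $\rho_1$ and $\rho_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Choose $\eps$ and $\gamma<\kappa$ such that $v\gamma>\theta\kappa$, where $v=1-3\eps$. Put $\lambda_0=0$ if $n\ge3$, and $\lambda_0=2C_1/\eps$ if $n=2$. Let
\[
Z=\{\lambda+\i\eta\ :\ \lambda_0\le|\lambda|\le\lambda_1,\ 0<|\eta|\le\kappa/2\}.
\]

Given $z=\lambda+\i\eta\in Z$, $r\ge1$ and $x\in X_r$, take $\rho,\nu,J$ from Proposition~\ref{prop:flow} with $|\eta|$ in place of $\eta$. If $\eta<0$, replace $J$ by $-J$. In either case
\[
\big|\eta\rho-\tfrac12\dv J\big|=\big(\tfrac12+|\eta|\big)\nu.
\]
If $n=2$, the form $\beta=-dJ/(2\lambda)$ satisfies $|\beta|\le\eps\rho/2$ by the choice of $\lambda_0$. So Proposition~\ref{prop:conn} applies on $M$ with $\delta=\eps/2$. Since $\nu\le2\rho$, it yields $A$ and $\psi$ with
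\[
|\psi|^2=\rho,\qquad|(D^A-z)\psi|\le C\nu^{1/2},\qquad|A|+|d^\nabla A|\le C .
\]
Here and below $C$ is independent of $z,r,x$ and $p$.

Let $2<p\le\infty$ and $s=1/2-1/p$. By (c) with $q=p/2$ and the definition of $X_r$,
\begin{equation}\label{eq:two}
\begin{split}
\|\psi\|_{L^p(B(x,1))}&\ge C^{-1}V(x,1)^{-s},\\
\|(D^A-z)\psi\|_p&\le Ce^{r(|\eta|/v-\gamma s)}\,V(x,1)^{-s}.
\end{split}
\end{equation}
By (d), and \eqref{eq:int} at scale $1$ with $b=\kappa+1/2$, for all $L\geq 1$
\begin{equation}\label{eq:tail}
\|\psi\|_{L^p(M\setminus B(x,L))}\le C_3(z,r)\,e^{-L/4}\,V(x,1)^{-s},
\end{equation}
where $C_3$ does not depend on $x$ or $p$.

Take a dense sequence $z_j$ in $Z$ in which every term occurs infinitely often. By Lemma~\ref{lem:far}, choose $r_j\ge j$ with $X_{r_j}$ unbounded. Then choose $L_j\ge1$ with $C_3(z_j,r_j)e^{-L_j/4}\le1/j$. Finally choose $x_j\in X_{r_j}$ inductively so that the balls $B(x_j,L_j+5)$ are disjoint. Let $A_j,\psi_j$ belong to the data $(z_j,r_j,x_j)$.

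Pick smooth functions $\chi_j,\tilde\chi_j$ with values in $[0,1]$ and gradient bounded by $1$, as follows. The function $\chi_j$ equals $1$ on $B(x_j,L_j)$ and is supported in $B(x_j,L_j+2)$. The function $\tilde\chi_j$ equals $1$ on $B(x_j,L_j+2)$ and is supported in $B(x_j,L_j+4)$. Put $A=\sum_j\tilde\chi_jA_j$. Then $A$ is smooth, and $A$ and $d^\nabla A$ are bounded. By \eqref{eq:curv}, $\nabla^A$ has bounded curvature.

The sections $\varphi_j=\chi_j\psi_j\in C_c^\infty$ satisfy
\[
(D^A-z_j)\varphi_j=\chi_j(D^{A_j}-z_j)\psi_j+d\chi_j\cdot\psi_j.
\]
Hence \eqref{eq:two} and \eqref{eq:tail} give
\[
\frac{\|(D^A-z_j)\varphi_j\|_p}{\|\varphi_j\|_p}\le Ce^{r_j(|\Im z_j|/v-\gamma s)}+\frac Cj .
\]
So every term of the sequence with $|\Im z_j|<v\gamma s$ belongs to $\sigma(D^A_p)$. The spectrum is closed and $v\gamma>\theta\kappa$, which proves the theorem for $p>2$. The case $p<2$ follows from \eqref{eq:dual}.
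\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
The family of operators is not empty, since it contains $d+d^*$. The formula follows from Theorem~\ref{thm:main} and from Theorem~\ref{thm:conv} with $\theta\to1$. Theorem~\ref{thm:main} also gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). If $\kappa>0$, some $\sigma(D_p)$ contains a nonreal point $z$. Then $z^2\in\sigma(D_p^2)\setminus[0,\infty)$, and (iii) fails.
\end{proof}

\section{The role of the curvature assumptions}\label{sec:ex}

In this section we prove the three parts of Theorem~\ref{thm:ex}.

\subsection{Unbounded Clifford contraction}
We use the bundle $\Cl(\R^n)$. Fix $z=\lambda+\i\eta$ and $q>2$, and put $m=2n/q<n$. For $\eps>0$ let
\[
w=(|x|^2+\eps^2)^{-m/2},\qquad \rho=\dv(wx),\qquad J=2\eta\,wx .
\]
Then $(n-m)w\le\rho\le nw$, $dJ=0$ and $\dv J=2\eta\rho$. Choose a ball $U$ about $0$, independent of $\eps$ and of volume at most $1$, on which $|J|\le\rho/2$. Proposition~\ref{prop:conn} with $\beta=0$ gives $A$ and $\psi$ on $U$ with $D^A\psi=z\psi$ and $|\psi|^2=\rho$.

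Let $\chi\in C_c^\infty(U)$ equal $1$ near $0$. As $\eps\to0$, the section $(D^A-z)(\chi\psi)=d\chi\cdot\psi$ stays bounded in $L^\infty$, while $\|\chi\psi\|_q\to\infty$ because $mq/2=n$. Since $U$ has volume at most $1$, the quotient
\[
\|(D^A-z)(\chi\psi)\|_p\,\big/\,\|\chi\psi\|_p
\]
tends to $0$ uniformly in $p\in[q,\infty]$.

Now let $z_j$ be a dense sequence in $\C$ in which every term occurs infinitely often, and let $q_j=2+1/j$. For each $j$ choose $\eps$ so that this quotient is at most $1/j$ for $p\geq q_j$. Translate the balls to disjoint positions tending to infinity. Cut off each $A$ inside its ball, leaving it unchanged on the support of $\chi$. The sum of the resulting forms defines a smooth Clifford connection with $\sigma(D_p)=\C$ for every $p>2$. By \eqref{eq:dual} the same holds for $p<2$. This proves (a).

\subsection{A cusp attached to a cylinder}
We hide the exponential volume decay of a cusp by joining it to a cylinder through thin necks. The necks are explicit versions of the tunnels of Gromov and Lawson \cite{GL}.

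Let $n\ge3$ and $T=\R^{n-1}/\mathbb Z^{n-1}$. Choose a smooth even function $\varphi$ such that $\varphi(t)=|k|$ for $|t-k|\le1/4$, $k\in\mathbb Z$, and $\varphi(t+1)=\varphi(t)+1$ for $t\ge0$. Let $M_0$ and $M_1$ be copies of $\R\times T$ with the trivial spin structure and the metrics
\[
dt^2+g_T\qquad\text{and}\qquad dt^2+e^{-2\varphi(t)}g_T .
\]
Both have bounded curvature. Put $r_k=e^{-n|k|}/10$ and $\delta_k=r_k^3$. In each $M_i$ the ball of radius $r_k$ about $(k,0)$ is Euclidean, with oriented coordinates $y$ such that $y_1=t-k$. We remove $\{|y|<\delta_k\}$ and give the rest of the ball the metric
\[
u_k^{4/(n-2)}|dy|^2,\qquad u_k=1+\chi(|y|/r_k)\,(\delta_k/|y|)^{n-2}.
\]
Here $0\le\chi\le1$, $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. We have $1\le u_k\le2$. The function $u_k$ is harmonic for $|y|\le r_k/4$, and elsewhere $|\Delta u_k|\le C\delta_k^{n-2}r_k^{-n}\le C$. So the scalar curvature remains bounded.

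Near $|y|=\delta_k$ the new metric is the Schwarzschild metric. It is invariant under the orientation-preserving map
\[
y\mapsto\delta_k^2\,|y|^{-2}(y_1,\dots,y_{n-1},-y_n).
\]
We use this map to glue $M_0$ to $M_1$ along the $k$-th pair of boundary spheres, for every $k$. The result is a smooth manifold $M$. As the spheres are simply connected, $M$ has a spin structure which restricts to the given ones.

The function $t$ is well defined, proper and $1$-Lipschitz on $M$, so $M$ is complete. The slabs $\{|t-k|\le1/2\}$ have uniformly bounded diameter, and their volumes lie between two positive constants. Thus $V(x,r)\le Cr$ for $r\geq1$, and $V(x,L)\ge c>0$ for a fixed $L\geq1$. After the metric is multiplied by $L^{-2}$, we have $V(x,r)\le CrV(x,1)$ for $r\ge1$. This rescaling multiplies all Dirac spectra by $L$, so we may compute them in the original metric.

Let $1\le p<2$ and $\Im z=(n-1)(1/p-1/2)$. On $M_1$ let $\psi_0$ be a unit spinor which is constant in the standard trivialization and satisfies $\partial_t\cdot\psi_0=\i\psi_0$. By the formula for warped products \cite[(3.6)]{BGM},
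\[
\Dc\big(h(t)\psi_0\big)=\i\Big(h'-\frac{n-1}2\varphi'h\Big)\psi_0 .
\]
Hence $\psi=e^{(n-1)\varphi/2-\i zt}\psi_0$ solves $\Dc\psi=z\psi$ on $M_1$. For $t\ge0$, $|\psi|^p$ is comparable to $e^{(n-1)t}$, so $|\psi|^p$ times the volume form is comparable to the volume form of $M_0$.

Let $\zeta\colon M_1\to[0,1]$ be smooth, equal to $1$ outside the balls, and such that on the $k$-th ball $\zeta=0$ for $|y|\le 2r_k/3$ and $|d\zeta|\le C/r_k$. Fix $0\ne\chi_0\in C_c^\infty((1,2))$. Then $\psi_N=\zeta\,\chi_0(t/N)\psi$ is a spinor on $M$, and $\|\psi_N\|_p^p\ge cN$ for large $N$. Since $n-p\ge1$,
\[
\|(\Dc-z)\psi_N\|_p^p\le CN^{1-p}+C\sum_{k\ge0}r_k^{n-p}e^{(n-1)k}\le C.
\]
Thus the nonreal number $z$ lies in $\sigma(\Dc_p)$. Together with \eqref{eq:dual} this proves (b).

\subsection{Cusps which force discrete spectrum}
Let $g_0$ be the product of the unit round metrics on $F=S^2\times S^2$. Let $u$ be a nonconstant smooth function, so small in $C^2$ that $g_F=e^{2u}g_0$ has positive Ricci curvature. Consider the spin manifold
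\[
M=\R\times F,\qquad g=dt^2+f(t)^2g_F,\qquad f(t)=1/\cosh t .
\]
Since $\Ric_F>0$ and $f'/f$ and $f''/f$ are bounded, the Ricci curvature of $M$ is bounded below. At a point $x$ with $t(x)=k>0$ we have $V(x,1)\le Ce^{-4k}$ and $V(x,k+C)\ge c>0$. Hence $\kappa\ge4$.

Let $\alpha_1,\alpha_2$ be the area forms of the two round factors, pulled back to $M$. Both are closed, and $*\alpha_1=\pm dt\wedge\alpha_2$. So $\alpha_1$ is also coclosed. The form $\alpha=f^2\alpha_1$ is decomposable with $|\alpha|=e^{-2u}$, and $(d+d^*)\alpha$ is bounded.

Let $S$ be any Clifford bundle over $M$ with $\mathcal R$ bounded below. For $\psi\in C_c^\infty(S)$ put $\|\psi\|_D=\|D\psi\|_2+\|\psi\|_2$. By \eqref{eq:Wei}, $\|\nabla\psi\|_2\le C\|\psi\|_D$. The identity
\[
D(\alpha\cdot\psi)=\big((d+d^*)\alpha\big)\cdot\psi+\sum_ie_i\cdot\alpha\cdot\nabla_{e_i}\psi
\]
then shows that $\|\alpha\cdot\psi\|_D\le C\|\psi\|_D$. We apply Kato's inequality to $\psi$ and to $\alpha\cdot\psi$, whose norm is $e^{-2u}|\psi|$. This gives
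\[
\big\|d|\psi|\big\|_2+\big\|d(e^{-2u}|\psi|)\big\|_2\le C\|\psi\|_D,
\qquad\text{and hence}\qquad\big\||\psi|\,du\big\|_2\le C\|\psi\|_D .
\]

Because $u$ is not constant, the operator $\Delta+|du|^2$ on $(F,g_F)$ has a positive first eigenvalue. That is,
\[
\int_Fw^2\le C\int_F\big(|dw|_{g_F}^2+|du|_{g_F}^2w^2\big)
\]
for Lipschitz functions $w$ on $F$. We apply this to $w=|\psi|(t,\cdot)$, multiply by $f^2$ and integrate in $t$. The volume form of $M$ is $f^4\,dt\,dv_F$, and covectors on $F$ satisfy $|\xi|_g=f^{-1}|\xi|_{g_F}$. We obtain
\[
\|(\cosh t)\,\psi\|_2\le C\|\psi\|_D .
\]
With Rellich's theorem this shows that $\dom D_2$ embeds compactly in $L^2$. So $E=\emptyset$, and Theorem~\ref{thm:main} gives $\sigma(D_p)=\sigma(D_2)$ for all $p$. This proves (c) and completes the proof of Theorem~\ref{thm:ex}.

\appendix
\section{A gradient estimate under bounded curvature}\label{app}

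The following estimate is standard. We include the argument to make clear that it needs no bound on the injectivity radius or on $\nabla R$.

\begin{lem}\label{lem:grad}
Let $M^n$ be complete with $|\sec|\le K$. There are $r_0,C>0$, depending only on $n$ and $K$, such that for $0<r\le r_0$ every smooth time-dependent differential form with $(\partial_t+\Delta)\alpha=0$ on $Z=B(y,r)\times(t-r^2,t]$ satisfies
\[
|\nabla\alpha|(y,t)\le Cr^{-1}\sup_Z|\alpha| .
\]
\end{lem}

\begin{proof}
After a parabolic rescaling we may assume that $r=1$ and $|\sec|\le1/100$. Pull back the metric and $\alpha$ by $\exp_y$ to the unit ball of $T_yM$. The lifted metric has the same curvature bound, and its injectivity radius near the origin is bounded below by a universal constant.

Fix $q>n+2$. By \cite{JK,And}, there are harmonic coordinates on a ball of definite size about the origin in which the metric is uniformly elliptic and bounded in $W^{2,q}$, hence in $C^1$. In these coordinates the equation reads
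\[
\partial_t\alpha-g^{ij}\partial_i\partial_j\alpha=B_1\,\partial\alpha+B_0\,\alpha,
\]
where $B_1$ is bounded in $L^\infty$ and $B_0$ is bounded in $L^q$. The principal part is scalar, and $\|B_0\alpha\|_{L^q}\le C\sup|\alpha|$. Apply the interior parabolic $L^q$ estimate \cite[Ch.~VII]{Lie} to each component, absorbing the first-order term by interpolation. It bounds $\alpha$, $\partial_t\alpha$, $\partial\alpha$ and $\partial^2\alpha$ in $L^q$ on a smaller cylinder by $C\sup|\alpha|$. Since $q>n+2$, the parabolic Sobolev embedding bounds $\partial\alpha$ pointwise. The Christoffel symbols are bounded, and the lemma follows.
\end{proof}

\end{document}
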